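# Ageing under a changing gate voltage in disordered insulators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider how the age of a glassy insulator, read from the growth of a second conductance dip, depends on the gate voltage history that followed the quench. Grenet, Delahaye and Cheynet observed that a randomly changing gate ages granular aluminium, and conjectured that a fast enough one would create no history. We show that the opposite holds in three classes of models. For two-state fluctuators that reproduce the observed ageing, we solve the dynamics for every gate waveform. A constant gate leaves the sample youngest, and infinitely fast switching leaves it oldest. With arbitrary interactions and activated rates, a fast random gate is equivalent to an undriven evolution at the bath temperature with increased attempt rates. For cooperative irreversible relaxations, any waveform makes every event occur at least as early as a constant gate does. We then comment on the "old" and "young" logarithms, explain why the existing experiment could hardly reveal this overageing, and propose one that could.

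## 1. Introduction

The conductance of insulating indium oxide and granular aluminium films relaxes logarithmically after a quench, and a dip develops at the gate voltage that is maintained [1, 2]. Grenet, Delahaye and Cheynet [3, 4] showed that a second dip, started after a waiting time $t_w$, depends on the sample's age. Its amplitude follows an "old" logarithm for $t\ll t_w$ and rises to a higher "young" one for $t\gg t_w$.

They also asked what creates this age. One gate step during $t_w$ did not reset it, and the effect of larger steps was left open [3]. A gate changed at random during all of $t_w$ formed no clear dip, yet produced an old sample. They conjectured that switching too fast for any relaxation at a given voltage would leave no history [4].

Existing theories account for the logarithm and the erasure of a dip, using broadly distributed modes or fluctuators [2, 5, 6], and for the two-dip protocol [7]. The age dependence itself was still described as lacking a quantitative explanation in 2017 [8]. We know of no theory of the age produced by a changing gate.

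In section 2 we compare all gate histories at once and find that changing the gate makes a sample older. Such *overageing* is known for sheared colloids and glasses [9]. Our proofs use two classical ideas. A mixture of exponential waiting times has a decreasing hazard rate [10], which underlies acceleration by restart [11] and is akin to the "Pascal principle" of trapping reactions [12]. Also, a rapidly fluctuating barrier acts through its averaged rate [13]. Acceleration by scheduled barriers at fixed equilibrium was studied recently [14]. Here the gate also moves the equilibrium, transitions go both ways, and we order the measured dips themselves. In section 3 we turn to the experimental consequences.

## 2. Ageing effects for an arbitrary gate history

### 2.1. "Simple" ageing protocol

We start with independent fluctuators, in the spirit of [2, 6], and measure energies in units of $k_BT$. A fluctuator has states $\sigma=\pm1$ and energy $-\sigma x$, with

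$$x(V)=\varepsilon+\phi(V).$$

The states are labelled so that the gate-independent bias $\varepsilon$ is non-negative. We make three assumptions.

*Gate coupling.* The gate axis is divided into cells no wider than $V_0$, which sets the dip width. The division may be random and may differ between fluctuators. The function $\phi$ is constant in each cell. Its values in different cells are independent, with an even log-concave density $f$ of variance $s^2$, for instance Gaussian or uniform.

*Rates.* The rate of transition into state $\sigma$ is $\frac12\gamma\,\Gamma(x)(1+\sigma\tanh x)$, which obeys detailed balance. The mean value $m$ of $\sigma$ then satisfies

$$\dot m=\gamma\,\Gamma(x)\,(\tanh x-m). \tag{1}$$

The function $\Gamma>0$ is even and non-decreasing in $|x|$. Examples are $\cosh x$ for activation and $x\coth x$ for phonon-assisted tunnelling. The distribution $dn$ of $(\varepsilon,\gamma)$ is arbitrary. The quench sets $m=0$.

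*Conductance.* A quick measurement at voltage $V$ gives $G(V)=G_0-\sum_i\sigma_i\,u(x_i(V))$, with $u$ odd and non-decreasing. A fluctuator in its lower state thus reduces the conductance.

We compute disorder averages, as appropriate for a macroscopic film, and assume that they are finite. Brackets and covariances refer to $x=\varepsilon+\phi$ at fixed $\varepsilon$.

**Lemma.** *Let $g$ be odd and non-decreasing, and let $F$ be even and non-decreasing in $|x|$. Then $\langle g\rangle\ge0$ and $\mathrm{Cov}(g,F)\ge0$. This remains true if the law of $x$ is reweighted by a positive function of $|x|$. The inequalities are strict if $\varepsilon>0$ and $g,F$ increase strictly for $x>0$.*

*Proof.* Given $|x|=y$, the mean sign of $x$ is

$$r(y)=\frac{1-\theta(y)}{1+\theta(y)},\qquad \theta(y)=\frac{f(y+\varepsilon)}{f(y-\varepsilon)},$$

and reweighting does not change it. We have $\theta\le1$ because $f$ is even and unimodal. Moreover $\theta$ is non-increasing because $\ln f$ is concave. The conditional mean $g(y)r(y)$ is therefore non-negative and non-decreasing. Two non-decreasing functions of $y$ have non-negative covariance. For $\varepsilon>0$, $r$ cannot vanish almost everywhere, since $\langle x\rangle>0$, and this gives strictness. ∎

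At time $t_w$ the gate is set to $V_2$. A time $t$ later one measures $\Delta G_2=G(V_{\rm ref})-G(V_2)$. The voltages $V_2$ and $V_{\rm ref}$ are more than $V_0$ away from each other and from all voltages used earlier. By (1),

$$m(t)=m_w\,e^{-\gamma t\Gamma(x_2)}+\tanh x_2\,\big(1-e^{-\gamma t\Gamma(x_2)}\big),$$

where $m_w$ is the value reached at $t_w$. The variables $m_w$, $x_2$ and $x_{\rm ref}$ are independent. Multiplying by $u(x_2)-u(x_{\rm ref})$ and averaging gives

$$\Delta G_2(t)=Y(t)-D(t),\qquad D(t)=\int dn\;M\;\mathrm{Cov}\big(u,\,1-e^{-\gamma t\Gamma}\big), \tag{2}$$

where $M$ is the average of $m_w$ and

$$Y(t)=\int dn\;\mathrm{Cov}\big(u,\,(1-e^{-\gamma t\Gamma})\tanh x\big).$$

The function $Y$ is the young curve, and also the growth law of a first dip. The whole history enters through $M$. By the Lemma its coefficient in $D$ is non-negative, so **increasing $M$ lowers the second dip at every time $t$**. As in [3], we call a sample older when its second dip is smaller.

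For a constant gate,

$$M=M_c=\big\langle(1-e^{-\gamma t_w\Gamma})\tanh x\big\rangle ,$$

which increases with $t_w$ by the Lemma. Take the usual broad spectrum $dn=\rho(\varepsilon)\,d\varepsilon\,d\gamma/\gamma$, with cutoffs far outside the experimental window. Then $Y=a\ln(t/t_0)$, with $a=\int d\varepsilon\,\rho\,\mathrm{Cov}(u,\tanh x)$. Frullani's integral over $\gamma$ gives

$$D_c=\int d\varepsilon\,\rho\,\Big\langle \tanh x_1\,\big[\langle u\rangle-u(x_2)\big]\,\ln\Big(1+\frac{\Gamma(x_1)\,t_w}{\Gamma(x_2)\,t}\Big)\Big\rangle , \tag{3}$$

where $x_1$ and $x_2$ are independent copies of $x$.

This depends only on $t/t_w$. It tends to a positive constant for $t\ll t_w$ and to zero for $t\gg t_w$. The model therefore has a logarithmic first dip, an upward step in the second dip, and full ageing, as observed.

The step vanishes for constant $\Gamma$, which is the age-free model of [2, 3]. If $\Gamma$ decreased with $|x|$, the step would have the wrong sign. Among monotonic rate laws, the experiment thus selects those we have assumed.

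### 2.2. "Changing gate" protocol

We now let the gate follow any waveform during $t_w$. It may be random, provided that it is independent of the sample's disorder, and it may return to earlier values. Define

$$M_f=\frac{\langle\Gamma\tanh x\rangle}{\langle\Gamma\rangle}\,\big(1-e^{-\gamma t_w\langle\Gamma\rangle}\big),$$

and let $\Delta G_2^{\rm const}$ and $\Delta G_2^{\rm fast}$ be the curves (2) obtained from $M_c$ and $M_f$.

**Result 1.** *(i) Every waveform satisfies $M_c\le M\le M_f$. Hence, for all $t$ and $t_w$,*

$$\Delta G_2^{\rm fast}(t)\;\le\;\Delta G_2(t)\;\le\;\Delta G_2^{\rm const}(t)\;\le\;Y(t). \tag{4}$$

*The middle inequality is strict if $\Gamma$ and $u$ increase strictly for $x>0$, a non-zero weight of fluctuators has $\varepsilon>0$, and the gate spends time in two ranges more than $V_0$ apart.*

*(ii) Suppose that the gate takes $j$ values, mutually more than $V_0$ apart, for a time $t_w/j$ each. Then $\Delta G_2(t)$ is non-increasing in $j$. It equals $\Delta G_2^{\rm const}$ for $j=1$ and tends to $\Delta G_2^{\rm fast}$ as $j\to\infty$.*

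*Proof.* Introduce

$$A(\ell)=\langle e^{-\ell\Gamma}\rangle,\qquad h(\ell)=-\frac{A'(\ell)}{A(\ell)},\qquad \mu(\ell)=\frac{\langle\Gamma e^{-\ell\Gamma}\tanh x\rangle}{\langle\Gamma e^{-\ell\Gamma}\rangle}.$$

The derivative $h'$ is minus the variance of $\Gamma$ under the weight $e^{-\ell\Gamma}$. The derivative $\mu'$ is minus the covariance of $\tanh x$ and $\Gamma$ under the weight $\Gamma e^{-\ell\Gamma}$. Using the Lemma for $\mu$, we find that both $h$ and $\mu$ are non-negative and non-increasing.

Fix the waveform and the cells, and count time $v$ backwards from $t_w$. Let $k(v)$ be the cell occupied at that moment. Let $\ell_k(v)$ be $\gamma$ times the time spent in cell $k$ between that moment and $t_w$. The solution of (1) is

$$m_w=\int_0^{t_w}dv\;\gamma\,\Gamma(x_{k(v)})\tanh x_{k(v)}\;\exp\Big[-\sum_k\ell_k(v)\,\Gamma(x_k)\Big].$$

The $x_k$ are independent, so the average factorizes. Writing $\ell(v)=\ell_{k(v)}(v)$, we obtain the exact expression

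$$M=\int_0^{t_w}\mu\big(\ell(v)\big)\,dP(v), \tag{5}$$

$$1-P(v)=\prod_kA\big(\ell_k(v)\big)=\exp\Big[-\gamma\int_0^vh\big(\ell(v')\big)\,dv'\Big].$$

The waveform appears only through $\ell(v)$. This lies between $0$ and $\gamma v$, and equals $\gamma v$ for a constant gate.

For the lower bound, $\ell(v)\le\gamma v$ implies both $\mu(\ell(v))\ge\mu(\gamma v)$ and $P(v)\ge1-A(\gamma v)$. Integrating by parts,

$$M\ge\int_0^{t_w}\mu(\gamma v)\,dP(v)=\mu(\gamma t_w)P(t_w)+\int_0^{t_w}P(v)\,\big[-\gamma\mu'(\gamma v)\big]\,dv .$$

All coefficients of $P$ on the right are non-negative. Replacing $P(v)$ by $1-A(\gamma v)$ can therefore only lower this expression, and turns it into $M_c$.

Under the strictness conditions, $h$ decreases strictly and $\ell(v)<\gamma v$ on a set of positive length. Thus $P(t_w)>1-A(\gamma t_w)$. Also $\mu>0$, and the covariance in (2) is positive, so the dip is strictly smaller.

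For the upper bound, $\ell(v)\ge0$ gives $M\le\mu(0)\big(1-e^{-\gamma t_wh(0)}\big)=M_f$. Both bounds are independent of the waveform and cells, so they survive averaging over these. This proves (i).

For (ii), put $\ell=\gamma t_w/j$. Summing the $j$ intervals in (5) gives

$$M=\frac{\int_0^\ell\mu\,(-A')\,d\ell'}{\int_0^\ell(-A')\,d\ell'}\;\Big(1-\exp\Big[-\frac{\gamma t_w}{\ell}\int_0^\ell h\,d\ell'\Big]\Big).$$

This contains averages of the non-increasing functions $\mu$ and $h$ over $[0,\ell]$. Both grow as $\ell$ shrinks, and they tend to $\mu(0)$ and $h(0)$. ∎

In this model no gate waveform, however fast or wide, leaves a sample younger than a constant gate does. A fluctuator need not relax *at* a given voltage in order to age, because its chances of relaxing add up over the voltages visited. Changing the gate also frees it from a voltage at which it happened to be unusually slow.

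### 2.3. Interacting systems

An electron glass is not made of independent fluctuators, so we next remove that assumption. Take $N$ variables with energy $H_0(\sigma)-\sum_i\sigma_i\phi_i(V)$. The Hamiltonian $H_0$ and the bounded functions $\phi_i$ are arbitrary, and no cells are assumed. Variable $i$ flips at the activated rate

$$w_i=w_i^0(\sigma)\,e^{-\sigma_i\phi_i(V)}\le\lambda ,$$

where $w_i^0$ obeys detailed balance for $H_0$. This form places the barrier top midway between the two states. The gate is redrawn independently at intervals $\delta$ from any fixed distribution, whose average we denote by $[\,\cdot\,]$.

**Result 2.** *As $\delta\to0$, each sample evolves as an undriven system at the bath temperature, with energy $H_0-\sum_ib_i\sigma_i$ and with attempt rates multiplied by $K_i$, where*

$$K_i\,e^{\pm b_i}=[e^{\pm\phi_i}],\qquad K_i=\sqrt{[e^{\phi_i}]\,[e^{-\phi_i}]}\;\ge\;1. \tag{6}$$

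*Equality holds only if $\phi_i$ does not fluctuate. At time $t_w$, the probability of any event concerning $k$ variables differs from its limit by at most $(N\lambda)^2\delta t_w/2$. If each rate depends on at most $z$ variables, including its own, the difference is also at most*

$$z\,k^2\lambda^2\,\delta\,t_w\,e^{(z^2-1)\lambda t_w},\qquad\text{independently of }N. \tag{7}$$

*Proof.* The averaged rates are $[w_i]=K_i\,w_i^0\,e^{-\sigma_ib_i}$, which have the stated form. The inequality in (6) is that of Cauchy and Schwarz.

Let each variable attempt flips at Poisson rate $\lambda$, accepted with probability $w_i/\lambda$, and condition on the attempt times. If no two attempts share a gate interval, each sees a voltage independent of the configuration it reads. It is then accepted with probability $[w_i]/\lambda$, exactly as in the averaged dynamics. The probability that two attempts share an interval is at most $(t_w/\delta)(N\lambda\delta)^2/2$. This gives the first bound.

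For (7), only attempts that can influence the $k$ variables matter. Follow them backwards from $t_w$, and let $Z(v)$ be the number of variables involved, with $Z(0)=k$. Such attempts occur at rate $\lambda Z$, and each adds at most $z-1$ variables. Hence

$$\frac{d}{dv}\,\mathbb E Z^2\le\lambda(z^2-1)\,\mathbb E Z^2 .$$

After one of these attempts, the next comes within $\delta$ with probability at most $z\lambda Z\delta$. The expected number of such close pairs is at most $z\lambda^2\delta\int_0^{t_w}\mathbb E Z^2\,dv$, which is bounded by (7). ∎

Suppose that the gate samples many independent cells, as in section 2.1. By the law of large numbers, $b_i\to0$ and $K_i\to K=\langle\cosh\phi\rangle$. **The shaken glass at time $t_w$ is then the undriven glass $H_0$ at the later time $Kt_w$.** It remembers no particular voltage, yet has all the age-dependent correlations of $H_0$. This is precisely the regime in which [4] conjectured an absence of history.

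The conjecture fails for other rate laws too. Let the flip rate be $\gamma_iR(\Delta H)$, with $R(-E)=e^ER(E)>0$. Let each $\phi_i(V)$ have density $f$, independently of $H_0$. Denote by $\Delta_i$ the change of $H_0$ in flip $i$. Starting from the uniform distribution and pairing each flip with its reverse, the averaged dynamics gives

$$\frac{d\,\mathbb EH_0}{dt}\Big|_{t=0}=-\frac12\sum_i\gamma_i\,\mathbb E\big(\Delta_i\;g(\Delta_i+2\phi_i)\big),\qquad g(E)=R(-E)-R(E).$$

The function $g$ is odd and has the sign of $E$. Since $r\ge0$ in the Lemma, and is not identically zero, the average of $g(\Delta_i+2\phi_i)$ has the sign of $\Delta_i$. The derivative is therefore strictly negative unless $H_0$ is constant. The quenched state is never stationary under a fast gate.

The ordering at *every* switching speed also survives strong interactions when the relaxations are irreversible and cooperative. Consider $N$ rearrangements, each occurring once, and let $\eta$ be the set already completed. Rearrangement $i$ has rate $\gamma_i(\eta)\,g_i(V)$. The factor $\gamma_i$ is non-decreasing in $\eta$, so that one event may enable others or trigger an avalanche. The positive factors $g_i$ are independent for different $i$. Each takes independent, identically distributed values in its cells, with any law of finite mean.

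**Result 3.** *For any waveform, the disorder-averaged processes can be constructed together so that, at all times,*

$$\eta_{\rm const}(t)\subseteq\eta(t)\subseteq\eta_{\rm fast}(t).$$

*Here "fast" denotes the process with $g_i$ replaced by $\langle g_i\rangle$.*

*Proof.* Fix the cells, and let $\ell_{ik}$ be the integral of $\gamma_i(\eta)$ over the time spent so far in cell $k$. The likelihood of a history factorizes over events and cells. As long as $i$ has not occurred, the conditional law of its factor $g$ in cell $k$ is thus the initial law reweighted by $e^{-\ell_{ik}g}$. Its averaged rate is therefore

$$\frac{d}{dt}\sum_k\Lambda_i(\ell_{ik}),\qquad \Lambda_i(\ell)=-\ln\langle e^{-\ell g_i}\rangle .$$

We can generate the process by drawing independent unit exponential thresholds $\xi_i$, and letting $i$ occur when $\sum_k\Lambda_i(\ell_{ik})$ reaches $\xi_i$. Use the same thresholds for all three processes. Since $\Lambda_i$ is increasing, concave and zero at the origin,

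$$\Lambda_i\Big(\sum_k\ell_{ik}\Big)\le\sum_k\Lambda_i(\ell_{ik})\le\langle g_i\rangle\sum_k\ell_{ik}. \tag{8}$$

The outer expressions are the ones used by the constant and fast processes.

Suppose that some event $i$ is the first to violate one of the inclusions. Until then the inclusion held, so the process with the larger set has accumulated at least as much $\int\gamma_i\,dt$. By (8) it has also reached $\xi_i$, which is a contradiction. ∎

## 3. Comments on the "old" and "young" logarithms

We return to the model of section 2.1. The random and constant gate curves in [4] are nearly identical, and both are in the old regime. For the broad spectrum, the limit $t\ll t_w$ of (3), and of its analogue for $M_f$, is

$$D=\int d\varepsilon\,\rho\;\bar m\;\mathrm{Cov}(u,\ln\Gamma).$$

Here $\bar m=\langle\tanh x\rangle$ for a constant gate and $\bar m=\mu(0)$ for a fast one. For $\Gamma=\cosh x$ we have $\mu(0)=\tanh\varepsilon$. Pairing $\phi$ with $-\phi$ and using Jensen's inequality,

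$$\langle\tanh x\rangle=\Big\langle\frac{\tanh\varepsilon}{1+\sinh^2\phi/\cosh^2\varepsilon}\Big\rangle\ge\frac{\tanh\varepsilon}{1+\langle\sinh^2\phi\rangle/\cosh^2\varepsilon}.$$

By (4), all waveforms thus give nearly the same old curve when the gate coupling is weak or the fluctuators are strongly biased. The remaining difference is a correction to $D$, itself only about 10% of the measured relaxation [3].

Overageing should instead be sought in the *position* of the step. Take strongly biased activated fluctuators, for which $\Gamma\simeq e^x/2$ and $\tanh x\simeq1$, with Gaussian $\phi$ and linear $u$. Gaussian integration by parts in (3) and its fast analogue gives

$$\frac{D_c}{D_0}=\Big\langle\frac1{1+e^{\phi_2-\phi_1}\,t/t_w}\Big\rangle,\qquad \frac{D_f}{D_0}=\Big\langle\frac1{1+e^{\phi_2}\,t/(Kt_w)}\Big\rangle,\qquad K=e^{s^2/2}.$$

The height $D_0$ is the same in both cases. By symmetry, the half-height is reached exactly at $t_w$ and at $Kt_w$ respectively. By (4), every waveform has its half-height between these times.

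One should therefore repeat the random gate experiment with $t_w$ short enough for the step to be visible. We predict that faster switching moves the step to later times. The conjecture of [4] would make it move earlier and disappear.

Finally, the measured old logarithm is slightly steeper than the young one, and their extrapolations cross after decades [4]. By (4), the actual curves of the model cannot cross. To see what the extrapolation can mean, take smooth $u$ and $\Gamma$, expand (2) to order $s^2$, and put $\tau=1/\gamma\Gamma(\varepsilon)$. Since $M_f-M_c=O(s^2)$, every waveform gives

$$\Delta G_2=\int d\ln\tau\,\Big[p_0(\tau)\big(1-e^{-t/\tau}\big)+p_1(\tau)\,\frac t\tau\,e^{-(t+t_w)/\tau}\Big].$$

The spectra $p_0$ and $p_1$ weight the fluctuators by $s^2u'/\cosh^2\varepsilon$ and $s^2u'\,(\Gamma'/\Gamma)\tanh\varepsilon$ respectively. Nearly symmetric fluctuators thus produce the logarithm, and biased ones produce the step.

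As an example, let $p_0=a$, and let $p_1=c\ln(\tau_*/\tau)$ below $\tau_*$ and zero above. With $E_1$ the exponential integral,

$$\Delta G_2=a\ln\frac t{t_0}+c\,\frac{t}{t+t_w}\,E_1\Big(\frac{t+t_w}{\tau_*}\Big).$$

For $t_w\ll\tau_*$, the old line has slope $a$, and the young line lies above it with slope $a-c$. Their extrapolations meet at $e^{-C}\tau_*\simeq0.56\,\tau_*$, where $C$ is Euler's constant. This example realizes the link to a largest relaxation time suggested in [4]. The edge concerned is that of the biased fluctuators only.

## 4. Conclusion

We have extended the study of ageing in disordered insulators from a constant gate, and one random protocol, to arbitrary gate histories. In a fluctuator model with the observed ageing behaviour, every second dip lies between two explicit curves, and a constant gate gives the youngest sample. A fast random gate does not suspend ageing. With activated rates it speeds up the clock, whatever the interactions.

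These results concern models, and we have not fitted data. The ordering of dips at all speeds is proved for independent fluctuators with cell-like gate coupling. For interacting systems we have treated the fast limit and cooperative irreversible relaxation, and the general reversible case at finite speed remains open. Result 1 also implies that rejuvenation by very large gate swings, inferred in [3] from indium oxide data [15], requires an additional mechanism, such as a change of the biases $\varepsilon$ themselves.
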